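\documentclass[reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Nonstandard Isomorphisms of Elementary Groups]{Nonstandard Isomorphisms of Elementary Groups \\ over Associative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the elementary group $E_n(R)$ of an associative ring does not determine $R$, or even its characteristic, however large $n$ is.
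For all $n,m\geq3$, we construct a nonzero $\mathbb Q$-algebra $R$ and an $\mathbf F_3$-algebra $S$ such that $E_n(R)\cong E_m(S)$.
More generally, any two nonzero algebras over fields with isomorphic multiplicative groups embed in algebras with isomorphic elementary groups.

Thus the isomorphism theorems of Golubchik--Mikhalev and Zel'manov for the full linear and unitary groups fail for the elementary subgroups.
Over every ground field and in every rank at least two, we obtain elementary linear and unitary groups with nonstandard automorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The guiding principle of the isomorphism theory of classical groups is that, in sufficiently large rank, the abstract group remembers its ring of coefficients; see~\cite{HO} for the history.
For the full linear groups this principle is a theorem.
Let $R$ and $S$ be associative rings with identity, and let $E_n(R)$ be the subgroup of $\GL_n(R)$ generated by the transvections $t_{ij}(r)=1+re_{ij}$.
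A map defined on $E_n(R)$ is called \emph{standard} if it has the form
\[
    g\longmapsto\psi_1(\varepsilon g)+\psi_2\bigl((1-\varepsilon)g^{-1}\bigr),
\]
where $\varepsilon\in R$ and $\varepsilon'\in S$ are central idempotents, $\psi_1\colon M_n(\varepsilon R)\to M_m(\varepsilon'S)$ is a ring isomorphism, and $\psi_2$ is an anti-isomorphism between the complementary factors.
Every isomorphism $\GL_n(R)\to\GL_m(S)$ is standard on $E_n(R)$ in each of the following cases: $n,m\geq3$ and both rings contain $1/2$ (Golubchik--Mikhalev~\cite{GM1}, Zel'manov~\cite{Zel}); $n,m\geq4$ and the rings are arbitrary (Golubchik~\cite{Gol}).
Similar theorems hold for the full unitary groups over rings with $1/2$~\cite{GM2,Zel}.

Over commutative rings, the elementary subgroups are known to be rigid as well; see Petechuk~\cite{Pet1} for linear groups, Bunina~\cite{Bun} for Chevalley groups, Gvozdevsky~\cite{Gv} for isotropic reductive groups, and Bunina and Makadiya~\cite{BM2} for twisted Chevalley groups.
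The known exceptions for linear and unitary groups occur in low rank.
In rank two, they include Petechuk's automorphisms of $\SL_3$ over rings without $1/2$~\cite{Pet2} and the automorphisms in types ${}^2A_3$ and ${}^2A_4$ recently found by Bunina and Makadiya~\cite{BM1}.
The latter are attached to the residue field $\mathbf F_3$, and in most isogeny types they do not extend from the elementary group to the full group.

Over a noncommutative ring, $E_n(R)$ need not be normal in $\GL_n(R)$, as Gerasimov showed~\cite{Ger}, and the theorems for the full groups say nothing about an isomorphism defined only on $E_n(R)$.
We know of no earlier nonstandard isomorphism $E_n(R)\to E_m(S)$ with $n,m\geq4$.
The present paper shows that such isomorphisms exist in all ranks, and that the two rings may be unrelated.

\begin{thmA}
Let $k$ and $k'$ be fields with $k^\times\cong k'^\times$, let $R_0$ be a nonzero $k$-algebra, let $S_0$ be a nonzero $k'$-algebra, and let $n,m\geq3$.
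Then there exist a $k$-algebra $R\supseteq R_0$, a $k'$-algebra $S\supseteq S_0$, and a group isomorphism
\[
    \varphi\colon E_n(R)\longrightarrow E_m(S)
\]
which sends every family of pairwise non-proportional elements of $\SL_n(k)$ to a $k'$-linearly independent family in $M_m(S)$.
In particular, $\varphi$ is not standard.
If $R_0$ and $S_0$ are countable, then so are $R$ and $S$.
\end{thmA}

One may always take $k=k'$.
One may also take $k=\mathbb Q$ and $k'=\mathbf F_3(\xi)$, since both multiplicative groups are the product of $\{\pm1\}$ and a free abelian group of countable rank.
So a single group can be an elementary group in characteristic $0$ and in characteristic $3$, in any two prescribed ranks.

The second theorem concerns automorphisms.
We write $U_{2n}(R)$ for the hyperbolic unitary group of a ring with involution, and $EU_{2n}(R)$ for its elementary subgroup.

\begin{thmB}
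Let $k$ be any field.
\begin{enumerate}
    \item For every $n\geq3$, there is a $k$-algebra $R$ such that $E_n(R)$ has a nonstandard automorphism.
    If $n\geq4$ or $\operatorname{char}k\neq2$, this automorphism does not extend to $\GL_n(R)$.
    \item For every $n\geq2$, there is a $k$-algebra $R$ with involution such that $EU_{2n}(R)$ has an automorphism which is not induced by a ring automorphism of $M_{2n}(R)$ and does not extend to $U_{2n}(R)$.
\end{enumerate}
\end{thmB}

The proof of Theorem~A builds one group with two faithful representations, by enlarging the two rings in turn.
Enlarging one ring creates new elementary matrices.
The other representation must then be extended to them, and their images must be made elementary.
We show that a representation extends along a ``tree-like'' inclusion of groups, provided that it looks like the regular representation at a fixed scale.
We then show that the new inclusion of groups is again tree-like, with the same constants, so that the process can be continued.

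Several ideas come from earlier work.
The tree-like condition is a form of the strong projection axiom of Bestvina, Bromberg, Fujiwara, and Sisto~\cite{BBFS}, which refines~\cite{BBF}; the arguments of Subsection~\ref{subsec:length} adapt~\cite[Lemmas~2.2 and~3.6]{BBFS}.
The extension theorem is a linear analogue of group-theoretic Dehn filling~\cite{DGO}; for other uses of small cancellation and negative curvature in ring theory, see~\cite{AKPR,AD}.
The study of units through leading terms goes back to the work of Cohn, Bergman~\cite{Berg1}, and Gerasimov~\cite{Ger} on free products of rings.
The only outside result needed for Theorem~A is the diamond lemma~\cite{Berg2}.

Section~\ref{sec:graphs} introduces tree-like extensions and their length functions, and Section~\ref{sec:extension} proves the extension theorem.
Section~\ref{sec:orth} attaches a graph to an algebra, and Section~\ref{sec:leading} describes how this graph behaves under two kinds of ring extension.
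The inductive step is carried out in Section~\ref{sec:step}, and Theorems~A and~B are deduced in Section~\ref{sec:proofs}.

\section{Graphs and Tree-Like Extensions}\label{sec:graphs}

\subsection{Conventions}

Until Section~\ref{sec:proofs}, we fix a field $k$ and an even integer $N\geq4$, and we put
\[
    Z=k^\times,\qquad L=100,\qquad e=e_{11}+\dots+e_{N/2,N/2}.
\]
An \emph{algebra} is a $k$-algebra $A=M_N(R)$ with $R\neq0$.
Extensions of algebras preserve the matrix units.
The group $E(A)=E_N(R)$ is perfect, spans $A$, and is generated by $1+eA(1-e)$ and $1+(1-e)Ae$.
It is therefore normalized by the group $C(e)$ of units commuting with $e$.
Put $\widehat E(A)=E(A)C(e)$.
Since the block matrices $\operatorname{diag}(a,a^{-1})$ are elementary, every element of $C(e)$ is congruent modulo $E(A)$ both to some $\operatorname{diag}(a,1)$ and to some $\operatorname{diag}(1,b)$.
Hence
\begin{equation}\label{eq:abelian}
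    \widehat E(A)/E(A)\quad\text{is abelian}.
\end{equation}

Apart from $E(A)$, all groups below contain $Z$ as a central subgroup, and inclusions are the identity on $Z$.
We write $kG=k\otimes_{\mathbb Z[Z]}\mathbb Z[G]$ for the group algebra in which $Z$ is identified with the scalars, and $k\Sigma$ for the span of a $Z$-stable subset $\Sigma\subseteq G$.
A $P$-module means a $kP$-module.

Graphs are simple, and sets of vertices are regarded as full subgraphs.
A \emph{clique} is a nonempty set of pairwise adjacent vertices; a vertex is identified with a one-element clique.
For cliques $\Omega,\Omega'$, let $d(\Omega,\Omega')$ be the diameter of $\Omega\cup\Omega'$ in the ambient graph.
A \emph{morphism} $\pi$ of graphs assigns a clique to each vertex so that $\pi(p)\cup\pi(q)$ is a clique whenever $p$ and $q$ are adjacent.
Taking unions, we extend $\pi$ to cliques.
Morphisms can be composed, and
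\[
    d(\pi\Omega,\pi\Omega')\leq\max\{1,d(\Omega,\Omega')\}.
\]

A \emph{$K$-graph} is a connected graph with an action of $K/Z$ and a base vertex, always denoted by $x$.
For cliques of a $K$-graph, let $K_\Omega$ be the stabilizer of $\Omega$, and put
\[
    \Sigma(\Omega,\Omega')=\{g\in K\mid d(\Omega,g\Omega')\leq L\}.
\]
This set is stable under $K_\Omega$ on the left and under $K_{\Omega'}$ on the right.

\begin{defn}
Let $K\leq A^\times$, and let $W$ be a $K$-graph.
The algebra $A$ is \emph{locally free over $W$} if the following hold for all cliques $\Omega,\Omega'$, with $\Sigma=\Sigma(\Omega,\Omega')$.
\begin{enumerate}[(F1)]
    \item The map $k\Sigma\to A$ is injective, and $A/k\Sigma$ is projective as a left $K_\Omega$-module and as a right $K_{\Omega'}$-module.
    \item If $g\in K\setminus\Sigma$ and $0\neq\alpha\in kK_{\Omega'}$, then $g\alpha$ is nonzero in $A/k\Sigma$.
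\end{enumerate}
\end{defn}

Taking $\Omega'=\Omega$, we see that $A$ then contains $kK_\Omega$ and is projective over it on both sides.

\begin{defn}
Let $K\leq G$, let $W$ be a $K$-graph, and let $X$ be a $G$-graph.
We write $(K,W)\prec(G,X)$, and call the extension \emph{tree-like}, if there is a $K$-equivariant morphism $\pi\colon X\to W$ with $\pi(x)=x$ such that, for every $a\in G\setminus K$ and every vertex $p$ of $X$,
\begin{equation}\label{eq:treelike}
    p\in Kx\ \text{ or }\ d\bigl(\pi(p),\pi(a^{-1}x)\bigr)>2
    \quad\Longrightarrow\quad \pi(ap)=\pi(ax).
\end{equation}
\end{defn}

This property is preserved when $\pi$ is composed with a $K$-equivariant morphism $W\to W'$ sending $x$ to $x$.

\subsection{The length function}\label{subsec:length}

Fix $(K,W)\prec(G,X)$.
We call the cosets $c\in G/K$ \emph{apices} and put $o=K$.
For $c=gK$, let $W_c=gW$ be the corresponding component of the induced graph $G\times_KW$.
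A \emph{point} is an apex, a clique of $X$, or a clique of some $W_b$.
For an apex $c=gK$ and a point $p\neq c$, define a clique of $W_c$ by
\[
    \pi_c(p)=
    \begin{cases}
        g\pi(g^{-1}p),&p\subseteq X,\\
        g\pi(g^{-1}hx),&p=hK\ \text{ or }\ p\subseteq W_{hK},\quad hK\neq c,\\
        p,&p\subseteq W_c.
    \end{cases}
\]
The second line does not depend on the choice of $h$, by~\eqref{eq:treelike}.
Put $d_c(p,q)=d(\pi_cp,\pi_cq)$, with the convention that $d_c(p,q)=\infty$ if $c\in\{p,q\}$.
These definitions are $G$-equivariant.
Applying~\eqref{eq:treelike} to each vertex of a clique of $X$, or to $hx$, we obtain, for distinct apices $a,c$ and a point $p\neq a$,
\begin{equation}\label{eq:B}
    d_a(p,c)>3\quad\Longrightarrow\quad\pi_c(p)=\pi_c(a).
\end{equation}
For $p\subseteq W_a$, the conclusion holds by definition.

Fix points $p,q$.
For distinct apices $a,b\notin\{p,q\}$, write $a<b$ if $\pi_a(b)=\pi_a(q)$ and $\pi_b(a)=\pi_b(p)$.

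\begin{lemma}\label{lem:order}
If $d_a(p,q)>6$ and $d_b(p,q)>6$, then $a<b$ or $b<a$.
Only finitely many apices $a$ satisfy $d_a(p,q)>10$.
\end{lemma}

\begin{proof}
Either $d_a(p,b)>3$ or $d_a(b,q)>3$.
In the first case, \eqref{eq:B} gives $\pi_b(p)=\pi_b(a)$.
Then $d_b(a,q)>6$, so $\pi_a(q)=\pi_a(b)$, and $a<b$.
The second case is symmetric.

Choose vertices $p_0,p_D$ of $X$, joined by a path $p_0,\ldots,p_D$, such that $\pi_a(p_0)\subseteq\pi_a(p)$ and $\pi_a(p_D)\subseteq\pi_a(q)$ for all but at most two apices $a$.
It suffices to bound the number of apices with $d_a(p_0,p_D)>8$.
For each of them, there is an index $s$ with $d_a(p_0,p_s)>3$ and $d_a(p_s,p_D)>3$.
If two of them, $a<b$, had the same index, then $d_a(p_s,b)>3$ would give $\pi_b(p_s)=\pi_b(a)=\pi_b(p_0)$, a contradiction.
\end{proof}

Put $f(s)=\min\{\max\{s-10,0\},91\}$, so that $f(s)=91$ exactly when $s>L$.
Define $\ell(c,c)=0$ for an apex $c$, and in all other cases
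\[
    \ell(p,q)=91+\sum_{a\notin\{p,q\}}f\bigl(d_a(p,q)\bigr),
\]
the sum being over apices.
Let $[p,q]$ be the finite set of apices $c$ with $d_c(p,q)>L$.
It contains $p$ and $q$ when they are apices.

\begin{lemma}\label{lem:length}
For every apex $c$,
\[
    \ell(p,q)\leq\ell(p,c)+\ell(c,q),
\]
with equality if and only if $c\in[p,q]$.
In that case, $[p,q]=[p,c]\cup[c,q]$, and every $a\in[p,c]\setminus\{c\}$ satisfies $\pi_a(q)=\pi_a(c)$ and $\pi_c(p)=\pi_c(a)$.
The symmetric assertion holds for $[c,q]$.
\end{lemma}

\begin{proof}
We may assume that $c\notin\{p,q\}$ and that $p,q$ are not the same apex.

Suppose that $d_c(p,q)>10$.
For an apex $a\notin\{c,p,q\}$, one of $d_c(p,a)$ and $d_c(a,q)$ exceeds $3$.
By~\eqref{eq:B}, $\pi_a(c)$ equals $\pi_a(p)$ or $\pi_a(q)$.
Thus one of $d_a(p,c)$ and $d_a(c,q)$ equals $d_a(p,q)$, and the other is at most $1$.
If $q$ is an apex, then $\pi_q(c)=\pi_q(p)$, and similarly for $p$.
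Therefore
\[
    \ell(p,q)=\ell(p,c)+\ell(c,q)-91+f\bigl(d_c(p,q)\bigr).
\]
Together with~\eqref{eq:B}, these facts give all the assertions in this case.

Suppose that $d_c(p,q)\leq10$.
Call $a\notin\{c,p,q\}$ exceptional if $d_a(p,q)>10$ and $\pi_a(c)$ differs from both $\pi_a(p)$ and $\pi_a(q)$.
By Lemma~\ref{lem:order}, three exceptional apices could be numbered so that $a_1<a_2$ and $a_2<a_3$.
Then $d_{a_2}(a_1,a_3)>10$, so, say, $d_{a_2}(c,a_1)>3$.
This gives $\pi_{a_1}(c)=\pi_{a_1}(a_2)=\pi_{a_1}(q)$, a contradiction.
Hence at most two apices are exceptional.
Since $f(s+s')\leq f(s)+f(s')+10$, we get $\ell(p,q)\leq\ell(p,c)+\ell(c,q)-91+20$.
\end{proof}

\section{Extension of Representations}\label{sec:extension}

Throughout this section, $(K,W)\prec(G,X)$, and $A$ is an algebra which is spanned by $K\leq A^\times$ and is locally free over $W$.
Put
\[
    I=\ker(kK\to A),\qquad A_1=kG/(I).
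\]

\subsection{The associated graded spaces}

Fix points $p,q$, and give $g\in G$ the degree $\ell(p,gq)$.
This grades the vector space $kG$ and gives an increasing filtration of $A_1$.
Let $M(p,q)$ be the associated graded space of $A_1$.

Let $g\in G$, and list $[p,gq]=\{c_1,\ldots,c_r\}$ in increasing order of $\ell(p,c_i)$.
Write $g=s_0s_1\cdots s_r$ with $c_i=s_0\cdots s_{i-1}o$, and put
\[
    \Sigma_i=\{\kappa\in K\mid d_o(s_{i-1}^{-1}o,\kappa s_io)\leq L\}\quad(1\leq i\leq r),
    \qquad
    P_i=K\cap s_iKs_i^{-1}\quad(1\leq i<r).
\]
Here $s_0^{-1}o$ is to be read as $s_0^{-1}p$, and $s_ro$ as $s_rq$.
Each $\Sigma_i$ is empty or of the form $\Sigma(\Omega,\Omega')$.
The group $P_i$ stabilizes $\pi_o(s_io)$, and $s_i^{-1}P_is_i$ stabilizes $\pi_o(s_i^{-1}o)$.
The \emph{class} of $g$ is
\[
    \cC=\{s_0\kappa_1s_1\cdots\kappa_rs_r\mid\kappa_i\in K\setminus\Sigma_i\},
\]
or $\cC=Zg$ if $r=0$.

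By Lemma~\ref{lem:length}, changing one $\kappa_i$ within $K\setminus\Sigma_i$ preserves the degree, fixes the first $i$ apices, and translates the others.
Hence the classes partition $G$, and the $i$th apex of the displayed element is $s_0\kappa_1\cdots s_{i-1}o$.
It follows that
\[
    k\cC\cong kK/k\Sigma_1\otimes_{P_1}\cdots\otimes_{P_{r-1}}kK/k\Sigma_r,
\]
where $P_i$ acts on the factor to its right through $s_i^{-1}P_is_i$.
Define
\[
    M_\cC=A/k\Sigma_1\otimes_{P_1}\cdots\otimes_{P_{r-1}}A/k\Sigma_r,
\]
and $M_\cC=k\cC$ if $r=0$.
By (F1), each factor is projective over each of the groups adjacent to it.
So every terminal segment of this product is projective on the left, and every initial segment is projective on the right.

\begin{lemma}\label{lem:PBW}
One has $M(p,q)=\bigoplus_\cC M_\cC$.
\end{lemma}

\begin{proof}
We may assume that $I\neq0$.
The ideal $(I)$ is the image of the multiplication map
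\[
    \mu\colon\mathcal R=kG\otimes_KI\otimes_KkG\longrightarrow kG.
\]
Give $g\otimes\beta\otimes h$ the weight $w=\ell(p,go)+\ell(o,hq)$.
By Lemma~\ref{lem:length}, an element $g\kappa h$ with $\kappa\in K$ has degree at most $w$, with equality exactly when $go\in[p,g\kappa hq]$.
Such $\kappa$ exist, since otherwise (F1) would give $I=0$.
The corresponding elements $g\kappa h$ lie in one class, and $go$ has the same position $i$ among their apices.
Consequently, the weight-$w$ part of $\mathcal R$ is
\[
    \mathcal R_w=\bigoplus_{\deg\cC=w}\ \bigoplus_{i=1}^r
    kK/k\Sigma_1\otimes\cdots\otimes I\otimes\cdots\otimes kK/k\Sigma_r,
\]
with $I$ in position $i$.
Let $\partial\colon\mathcal R_w\to kG$ be the degree-$w$ component of $\mu$.
On the summand of $\cC$, it is the last differential in the tensor product, over the groups $P_i$, of the two-term complexes
\[
    I\longrightarrow kK/k\Sigma_i.
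\]
By (F1), each of these maps is injective with cokernel $A/k\Sigma_i$, and it splits over each adjacent group.
By induction from the right, the tensor product has homology $M_\cC$ in degree zero and no other homology.

Thus $\ker\partial$ is spanned by the boundaries of tensors having $\beta,\beta'\in I$ in two positions and group elements elsewhere.
Write the product corresponding to such a tensor as $g\beta s\beta'h$, with $g,s,h\in G$.
The element
\[
    g\beta s\otimes\beta'\otimes h-g\otimes\beta\otimes s\beta'h
\]
lies in $\ker\mu$.
By Lemma~\ref{lem:length}, all its terms have weight at most $w$, and its weight-$w$ component is the boundary in question.

Now represent a nonzero element of $(I)$ by an element of $\mathcal R$ whose top weight is as small as possible.
By the preceding paragraph, the top component is not in $\ker\partial$.
So the associated graded space of $(I)$ is the image of $\partial$, and its cokernel is $\bigoplus M_\cC$.
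\end{proof}

\subsection{The extension theorem}

\begin{prop}\label{prop:extension}
The natural maps $A\to A_1$ and $G\to A_1^\times$ are injective, $G\cap A=K$, and $A_1$ is locally free over $X$.
\end{prop}

\begin{proof}
For $i<r$ and $\kappa_i\notin\Sigma_i$, the map $kP_i\to A/k\Sigma_i$, $\alpha\mapsto\kappa_i\alpha$, is injective by local freeness.
It remains injective after tensoring with the projective terminal segment.
By descending induction on $i$,
\begin{equation}\label{eq:nonzero}
    \kappa_1\otimes\cdots\otimes\kappa_{r-1}\otimes a\neq0\quad\text{in }M_\cC
    \qquad(0\neq a\in A/k\Sigma_r).
\end{equation}
Take $p=q=o$.
The only class of degree zero is $K$, and $M_K=A$.
By~\eqref{eq:nonzero}, every $g\notin K$ has a nonzero image in positive degree.
This proves the first three assertions.

Now let $p,q$ be cliques of $X$, and put $\Sigma=\Sigma(p,q)\subseteq G$.
Since each $\pi_c$ is a morphism on $X$, all $g\in\Sigma$ have $[p,gq]=\emptyset$.
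Thus $\Sigma$ is a union of classes with $r=0$.
By Lemma~\ref{lem:PBW}, $k\Sigma$ embeds in $A_1$, and $A_1/k\Sigma$ has the associated graded space $\bigoplus_{\cC\not\subseteq\Sigma}M_\cC$.

The group $G_p$, acting on the left, preserves degrees and permutes the classes.
The stabilizer of a class with $r=0$ is $Z$.
For $r\geq1$, the stabilizer fixes $c_1$, so it acts on the first factor of $M_\cC$ through a subgroup of the stabilizer of $\pi_o(s_0^{-1}p)$ in $K$.
In both cases, $M_\cC$ is projective over the stabilizer.
Hence the graded pieces of $A_1/k\Sigma$ are projective $G_p$-modules, and so is $A_1/k\Sigma$.
The argument for $G_q$ is symmetric.
This proves (F1).

For (F2), let $g\notin\Sigma$ and $0\neq\alpha\in kG_q$.
The elements of $gG_q$ have the same degree and lie outside $\Sigma$.
Separating the classes, we may assume that the support of $\alpha$ stabilizes the class $\cC$ of $g$.
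If $r=0$, there is nothing to prove.
Otherwise, $\alpha$ acts on the last factor, and the image of $g\alpha$ in $M_\cC$ is nonzero by (F2) for $A$ and~\eqref{eq:nonzero}.
\end{proof}

\section{Orthogonality Graphs}\label{sec:orth}

\subsection{Rows, columns, and gates}

Suppose that we are given an algebra $A$, a set of row labels, a set of column labels, and a subspace $V(l',l)\subseteq A$ for each row label $l'$ and column label $l$.
A \emph{row} is a pair $(b,l')$ and a \emph{column} is a pair $(a,l)$, where the \emph{coefficients} $a,b\in A\setminus\{0\}$ are taken up to nonzero scalars.
They are \emph{orthogonal}, written $(b,l')\perp(a,l)$, if $ba\in V(l',l)$.
The vertices of the \emph{orthogonality graph} are the columns orthogonal to at least one row.
Two of them are adjacent if they are orthogonal to a common row.
A unit $u$ acts by $(a,l)\mapsto(ua,l)$ and $(b,l')\mapsto(bu^{-1},l')$.

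Let $H\leq A^\times$, and let $X$ be an $H$-graph.
The graph $\cG(A,X)$ has as column labels $0$, $1$, and the cliques of $X$, and as row labels $0$, $\frac12$, and the cliques of $X$.
We put
\[
    V(0,0)=k+ke,\qquad
    V(\tfrac12,0)=V(\tfrac12,1)=V(x,1)=k,\qquad
    V(\Omega,\Omega')=k\Sigma(\Omega,\Omega'),
\]
and $V=0$ for all other pairs.
For $u\in A^\times$, the edge from $(u,0)$ to $(u,1)$ is called the \emph{gate at $u$}.
The only row orthogonal to both of its ends is $(u^{-1},\frac12)$.
The gates will keep the zero divisors coming from the matrix units apart from those coming from $kH$.

We record two kinds of paths containing no gate.
\begin{enumerate}[(G1)]
    \item For a unit $u$, all vertices $(uh,1)$ and $(uh,\Omega)$ with $h\in H$ are joined by such paths.
    Indeed, $X$ is connected, and the following pairs have a common row: $(u,1)$ and $(u,x)$; $(uh,\Omega)$ and $(u,h\Omega)$; $(u,\Omega)$ and $(u,\Omega')$ when $d(\Omega,\Omega')\leq1$.
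    \item For $u\in\widehat E(A)$, such a path joins $(1,0)$ to $(u,0)$.
    It suffices to consider generators.
    If $ue\in eA$, take $(1,0),(e,0),(ue,0),(u,0)$; for the remaining generators, replace $e$ by $1-e$.
\end{enumerate}

A \emph{height} is an integer function $\eta$ on the vertices which vanishes at $(1,0)$, increases by $1$ along every gate, and is constant along all other edges.
Each vertex lies on at most one gate.
Hence \emph{a clique on which a height is not constant consists of the two ends of a gate}.

A \emph{flag} is an orthogonal pair of a row and a column.
A \emph{gallery} is a sequence of flags in which consecutive flags have the same row or the same column.
The row of each flag in a gallery is then orthogonal to the columns of the neighboring flags.
A path of length $D$ gives a gallery of $2D+2$ flags between any flag at its first vertex and any flag at its last vertex.
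Galleries can be lengthened by repeating flags.

\subsection{Admissible triples}

\begin{defn}
A triple $(A,H,X)$ is \emph{admissible} if $H\leq\widehat E(A)$, the algebra $A$ is locally free over the $H$-graph $X$, and every path from $(1,0)$ to $(1,1)$ in $\cG(A,X)$ contains a gate at an element of $H$.
\end{defn}

\begin{lemma}\label{lem:core}
Let $(A,H,X)$ be admissible.
Then $\cG(A,X)$ has a height $\eta$.
Let $Y$ be the component of $(1,0)$ in the subgraph $\{\eta\leq0\}$, and put
\[
    K=\{u\in A^\times\mid(u,0)\in Y,\ \eta(u,0)=0\}.
\]
Then $K$ is a group which contains $\widehat E(A)$ and preserves $Y$.
If both $(u,0)$ and $(u^{-1},0)$ belong to $Y$, then $u\in K$.
\end{lemma}

We call $(K,Y)$ the \emph{core} of the triple, and regard $Y$ as a $K$-graph with base vertex $(1,0)$.

\begin{proof}
Delete the gates at the elements of $H$.
By (G2), the component of $(1,0)$ contains every $(h,0)$ with $h\in H$.
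It is therefore $H$-invariant, and so contains no $(h,1)$.
Hence a closed path crosses the gates at $H$ equally often in both directions.
By translation, the same holds for the gates at any coset $uH$.
Thus a height exists.

If $(u,0)\in Y$, then $u$ preserves the component of $(1,0)$ in $\cG(A,X)$ and shifts $\eta$ on it by the constant $\eta(u,0)$.
The remaining assertions follow from this and (G2).
\end{proof}

\subsection{Connecting the induced graph}\label{subsec:W}

Let $H\leq K$, let $X$ be an $H$-graph, and let $Y$ be a $K$-graph.
Let $\cT$ be a family of generators of $K$; unless stated otherwise, $\cT=K$.
For each $t\in\cT$ and $gZ\in K/Z$, attach to $K\times_HX$ a new path $g\gamma_t$ from $gx$ to $gtx$, of length
\[
    \delta_t=L\bigl(2d_Y(x,tx)+20\bigr).
\]
The result is a $K$-graph, denoted by $W(X,Y)$.

A clique of $W(X,Y)$ is \emph{deep} if it lies in a new path at distance more than $3L$ from both ends.
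For any other clique $\Omega$, let $\Omega^\flat$ be $\Omega$ itself if it lies in a copy of $X$, and the nearer end of its path otherwise.
Since $\delta_t\geq20L$, the following hold.
\begin{enumerate}[(W1)]
    \item If neither clique is deep, then $\Sigma(\Omega,\Omega')\subseteq\Sigma(\Omega^\flat,\Omega'^\flat)$.
    For cliques of $X$, the set $\Sigma$ and the stabilizers are the same in $K$ as in $H$.
    \item Suppose that one of $\Omega,\Omega'$ lies in a new path at distance more than $L$ from both ends, and that $\Sigma(\Omega,\Omega')\neq\emptyset$.
    Then $\Omega\subseteq g\gamma_t$ and $\Omega'\subseteq g'\gamma_t$ for the same $t$, their positions differ by at most $L$, and $\Sigma(\Omega,\Omega')=Zgg'^{-1}$.
\end{enumerate}

\begin{lemma}\label{lem:W}
Let $(A,H,X)$ be admissible with core $(K,Y)$, and put $W=W(X,Y)$.
\begin{enumerate}[(a)]
    \item The algebra $A$ is locally free over the $K$-graph $W$.
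    \item The graph $\cG(A,W)$ has a height $\tilde\eta$.
    The component $\widetilde Y$ of $(1,0)$ in $\{\tilde\eta\leq0\}$ is $K$-invariant, and the edges leaving it are the gates at $K$.
    There is a $K$-equivariant morphism $\sigma\colon\widetilde Y\to Y$ fixing every vertex with label $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Local freeness.}
Suppose first that both cliques lie in copies of $X$.
After translation, both lie in $X$, and only (F2) for $g\in K\setminus H$ needs proof.
If $g\alpha\in k\Sigma$, then the column $(g\alpha,\Omega')$ is orthogonal to the rows $(1,\Omega)$ and $(g^{-1},\Omega')$.
It thus connects $(1,\Omega)$ to $(g,\Omega')$.
By (G1), a path without gates joins $(1,1)$ to $(g,1)$.
Continue it through the gate at $g$, and then inside $Y$ to $(1,0)$.
This path contains no gate at $H$, contrary to admissibility.

If neither clique is deep, then $k\Sigma(\Omega^\flat,\Omega'^\flat)/k\Sigma(\Omega,\Omega')$ is free over $K_\Omega$ and over $K_{\Omega'}$.
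So (F1) and (F2) pass from the larger set to the smaller one.
If one clique is deep, then either $\Sigma$ is empty, or it is a single $Z$-coset and both stabilizers equal $Z$.
Both conditions hold in these cases.

\smallskip\noindent
\emph{The map $\sigma$.}
For each $t$, consider the path
\[
    (1,x),\ (1,1),\ (1,0),\ \ldots,\ (t,0),\ (t,1),\ (t,x)
\]
in $\cG(A,X)$ whose middle part is a geodesic of $Y$.
Its ends have height $1$, and no vertex on it is higher.
Let $F$ be the flag whose row and column are both $(1,x)$.
Choose a gallery
\[
    F_j=\bigl((b_j,l_j'),(a_j,l_j)\bigr)\qquad(0\leq j\leq\delta_t/L)
\]
along this path, whose first five flags equal $F$ and whose last five equal $tF$.

We map the rows and columns of $\cG(A,W)$ to those of $\cG(A,X)$.
Those with labels $0,\frac12,1$ are left unchanged.
If $\Omega$ is not deep, write $\Omega^\flat=g\Omega_0$ with $\Omega_0\subseteq X$, and put
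\[
    (a,\Omega)\mapsto(ag,\Omega_0)\quad\text{for columns},\qquad
    (b,\Omega)\mapsto(g^{-1}b,\Omega_0)\quad\text{for rows}.
\]
Here we take $g=1$ if $\Omega\subseteq X$.
If $\Omega$ meets the interior of $g_1\gamma_t$, we take $\Omega_0=x$ and $g=g_1$ or $g_1t$, according to the nearer end.
If $\Omega\subseteq g\gamma_t$ is deep and its first vertex has position $s$, let $j=\lfloor s/L\rfloor$, and put
\[
    (a,\Omega)\mapsto(aga_j,l_j),\qquad(b,\Omega)\mapsto(b_jg^{-1}b,l_j'),
\]
provided that $a$ has a left inverse, respectively $b$ has a right inverse.
Otherwise, use $(a,0)$, respectively $(b,0)$.

This map preserves orthogonality.
Zero products remain zero.
For a nonzero product with no deep label, use (W1).
For a nonzero product with a deep label, (W2) gives $ba\in Zgg'^{-1}$.
So the required inverses exist, and the new product is a multiple of $b_ia_j$ for equal or neighboring flags $F_i,F_j$.
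This also covers the case where one label is not deep, since the gallery is constant near its ends.
We obtain an $A^\times$-equivariant morphism $\sigma\colon\cG(A,W)\to\cG(A,X)$, which is the identity on the subgraph $\cG(A,X)$.

\smallskip\noindent
\emph{The height.}
Let $T$ be the set of columns $(u,\Omega)$ with $u$ a unit and $\Omega\subseteq g\gamma_t$ deep.
For such a column, put
\[
    \tilde\eta(u,\Omega)=\eta(ug,x)=\eta(ugt,x).
\]
Outside $T$, put $\tilde\eta=\eta\circ\sigma$.
By two applications of (W2), every neighbor of $(u,\Omega)\in T$ has the form $(u',\Omega')$, with $\Omega'$ in the interior of $g'\gamma_t$ and $u'g'\in Zug$.
It therefore has the same value of $\tilde\eta$.
If $a$ has a left inverse and $aga_j$ is a unit, then $a$ is a unit.
So a vertex outside $T$ is sent to an end of a gate only if it is that end.
Hence $\tilde\eta$ is a height.

By the choice of the galleries, $\eta\circ\sigma\leq\tilde\eta$.
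Thus $\sigma(\widetilde Y)\subseteq Y\subseteq\widetilde Y$.
It follows that $(u,0)$ is a vertex of $\widetilde Y$ of height zero exactly when $u\in K$.
This gives the $K$-invariance and the description of the edges leaving $\widetilde Y$.
\end{proof}

\section{Leading Terms}\label{sec:leading}

\subsection{From leading terms to morphisms}

Let $A\subseteq A'$ be algebras with $A'^\times\cap A=A^\times$.
Let $\cG$ and $\cG'$ be orthogonality graphs of $A$ and $A'$, each of the kind considered above, possibly with further labels that have $V=0$ against the original ones.
A \emph{leading-term map} assigns to every column $u$ and row $v$ over $A'$ a nonempty set of columns $\lambda(u)$ and a nonempty set of rows $\rho(v)$ over $A$, in an $A^\times$-equivariant way, subject to the following conditions.
\begin{enumerate}[(L1)]
    \item If $v\perp u$, then every row of $\rho(v)$ is orthogonal to every column of $\lambda(u)$.
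    \item A row or column with coefficient in $A$ and label $0$, $\frac12$, or $1$ is sent to itself.
    These labels occur in no other value of $\lambda$ or $\rho$.
    \item For a unit $a\in A'\setminus A$, the set $\lambda(a,0)=\lambda(a,1)$ depends only on $aA^\times$; denote it by $\lambda(a)$.
    If no row is orthogonal to all of $\lambda(a^{-1})\cup\lambda(u)$, then $\lambda(au)^\perp=\lambda(a)^\perp$.
\end{enumerate}
Here $\Lambda^\perp$ is the set of all rows, or columns, orthogonal to every member of $\Lambda$.

\begin{lemma}\label{lem:leading}
The formula $\pi(u)=\lambda(u)^{\perp\perp}$ defines an $A^\times$-equivariant morphism $\cG'\to\cG$ with the following properties.
\begin{enumerate}[(a)]
    \item It fixes $(a,0)$ and $(a,1)$ for $a\in A^\times$.
    If $p,q$ are equal or adjacent and $\pi(p)\cup\pi(q)$ contains both ends of a gate, then $p,q$ are the ends of that gate.
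    \item For a unit $a\in A'\setminus A$, the clique $\pi(a):=\pi(a,0)=\pi(a,1)$ depends only on $aA^\times$ and contains a vertex whose label is neither $0$ nor $1$.
    \item For such a unit, if $\pi(a^{-1})\cup\pi(p)$ is not a clique, then $\pi(ap)=\pi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is orthogonal to $p$ and $q$, then $\pi(p)\cup\pi(q)\subseteq\rho(v)^\perp$, which is a clique.
If this clique contains both ends of the gate at $a$, then $\rho(v)=\{(a^{-1},\frac12)\}$.
By (L2), $v=(a^{-1},\frac12)$, so $p,q\in\{(a,0),(a,1)\}$.
The rows $(a^{-1},0)$, $(a^{-1},\frac12)$, and $(a^{-1},x)$ show that $\pi$ fixes these two vertices.
This proves~(a).
Parts~(b) and~(c) follow from (L2) and (L3), since $\lambda(u)\subseteq\pi(u)$ and a row orthogonal to $\lambda(u)$ is orthogonal to $\pi(u)$.
\end{proof}

\subsection{Leading terms in the extended representation}

\begin{lemma}\label{lem:leadingA1}
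In the setting of Section~\ref{sec:extension}, one has $A_1^\times\cap A=A^\times$, and there is a leading-term map from $\cG(A_1,X)$ to $\cG(A,W)$.
\end{lemma}

\begin{proof}
\emph{Coefficients.}
By Lemma~\ref{lem:length}, multiplication in $A_1$ induces graded products
\[
    M(p,o)\times M(o,q)\longrightarrow M(p,q),
\]
and these are associative.
The degree-zero part of $M(o,o)$ is $A$.
Any other class $\cC$ for a pair $(o,q)$ has $c_1=o$, and we fix a presentation of it with $s_0=1$.
Then $M_\cC=A\otimes_PT$, where $T$ is a projective $P$-module and $P=P_1$ stabilizes $\Omega_\cC=\pi_o(s_1o)$.
For $r=1$, read $\Omega_\cC=\pi_o(s_1q)$, $P=Z$, and $T=k$.
For a nonzero homogeneous $m\in M(o,q)$ supported on such classes, let $\lambda(m)$ be the set of all columns
\[
    \bigl((1\otimes\phi)(m_\cC),\Omega_\cC\bigr),\qquad\phi\in\operatorname{Hom}_P(T,kP),
\]
with nonzero coefficient.
It is nonempty because $T$ is projective.
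Define $\rho(m')$ for $m'\in M(p,o)$ symmetrically, using $s_0=s_1=1$ whenever the class is $K$.

The product maps $(T'\otimes_{P'}A)\times(A\otimes_PT)$ to
\[
    T'\otimes_{P'}A/k\Sigma(\Omega_{\cC'},\Omega_\cC)\otimes_PT
\]
by multiplying the two copies of $A$.
By Lemma~\ref{lem:length}, this space is either zero or the summand of the concatenated class, which has $r\geq1$.
Once the degrees of the two factors are fixed, the concatenated class determines $\cC'$ and $\cC$.
Since $T'$ and $T$ are projective,
\begin{equation}\label{eq:cancel}
    m'm=0\quad\Longleftrightarrow\quad\rho(m')\perp\lambda(m).
\end{equation}
If one factor lies in the degree-zero part $A$ of $M(o,o)$, the product vanishes exactly when that factor annihilates the coefficients of the other.
In particular, an element of $A$ cannot have an inverse of positive degree, so $A_1^\times\cap A=A^\times$.

A clique label of $\cG(A_1,X)$ is a point; to the labels $0,\frac12,1$ we attach the point $o$.
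For a column $u=(a,l)$, let $\bar u$ be the leading term of $a$ in $M(o,l)$, and put $\lambda(u)=\lambda(\bar u)$.
If $a\in A$ and $l\in\{0,1\}$, put $\lambda(u)=\{u\}$ instead.
Define $\rho$ on rows in the same way.
Equivariance and (L2) are clear.

\smallskip\noindent
\emph{Condition (L1).}
Let $v=(b,l')$ be orthogonal to $u=(a,l)$.
If $\bar v\bar u=0$, the preceding discussion applies.
Otherwise, $\bar v\bar u$ is the leading term of the nonzero element $ba\in V(l',l)$.
This is impossible when both labels are cliques, because $\Sigma(l',l)$ consists of classes with $r=0$.
If neither label is a clique, then $ba\in A$, so $a,b\in A$, and there is nothing to prove.

There remains the case $(l',l)=(x,1)$, where we may take $ba=1$.
The class $K$ has the least possible degree in $M(x,o)$, namely $91$.
Hence $a\in A$ and $\bar va=1\in M_K$.
The component of $\bar v$ in $M_K$ gives a row $(b_0,x)$ with $b_0a=1$, and all other coefficients of $\bar v$ annihilate $a$.
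Thus $\rho(v)\perp u$.

\smallskip\noindent
\emph{Condition (L3).}
Let $\bar a\in M(o,o)$ be the leading term of a unit $a\notin A$.
Right multiplication by a unit of $A$ is an automorphism of each module $T$, so it does not change $\lambda(\bar a)$.
Suppose that no row is orthogonal to $\lambda(a^{-1})\cup\lambda(u)$.
Then, for every homogeneous $w\in M(p,o)$,
\begin{equation}\label{eq:exact}
    w\bar a=0\quad\Longleftrightarrow\quad w\bar a\bar u=0.
\end{equation}
Indeed, $w\bar a$ annihilates the leading term of $a^{-1}$.
If it were nonzero and annihilated $\bar u$, the rows of $\rho(w\bar a)$ would contradict the assumption.
Taking $w=1$ shows that $\bar a\bar u$ is the leading term of $au$.

Let $v=(b,l')$ be a row of $\cG(A,W)$.
Take for $p$ the clique $l'\subseteq W_o$, or $o$ if $l'\in\{0,\frac12\}$, and regard $b$ as an element $w$ of $M_K=A\subseteq M(p,o)$.
The two sides of~\eqref{eq:exact} now say that $v\perp\lambda(a)$ and that $v\perp\lambda(au)$.
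\end{proof}

\subsection{Chains of idempotents}\label{subsec:chains}

Let $A_1$ be an algebra, let $G\leq A_1^\times$ be generated by a family $\cT$, and let $X$ be a $G$-graph.
For each $t\in\cT$, fix an odd integer $\nu=\nu_t\geq5$ and adjoin elements $f_1,\ldots,f_{\nu-1}$; we suppress their dependence on $t$.
Put $f_0=e$ and $f_\nu=tet^{-1}$, and impose the relations
\[
    f_if_j=f_{i\circ j}\quad(|i-j|\leq1),\qquad
    i\circ j=\begin{cases}j,&\min\{i,j\}\text{ even},\\ i,&\min\{i,j\}\text{ odd}.\end{cases}
\]
Let $A_2$ be the resulting $k$-algebra.
Set
\[
    (z_i,\epsilon_i,\epsilon_i')=
    \begin{cases}
        (f_1-f_0,\ f_0,\ 1-f_0),&i=1,\\
        (f_i,\ 1,\ 1),&1<i<\nu-1,\\
        (f_{\nu-1}-f_\nu,\ f_\nu,\ 1-f_\nu),&i=\nu-1.
    \end{cases}
\]
Let $\cG^+(A_1,X)$ be obtained from $\cG(A_1,X)$ by adding row and column labels $(t,i)$, for $0<i<\nu_t$, with
\[
    V\bigl((t,i),(t,j)\bigr)=k\,\epsilon_i'\epsilon_j\qquad(|i-j|\leq1),
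\]
and with $V=0$ for all other pairs involving a new label.

\begin{lemma}\label{lem:chains}
\leavevmode
\begin{enumerate}[(a)]
    \item The map $A_1\to A_2$ is injective, and $A_2/A_1$ is projective as a left and as a right $A_1$-module.
    \item One has $G\leq\widehat E(A_2)$.
    \item One has $A_2^\times\cap A_1=A_1^\times$, and there is a leading-term map from $\cG(A_2,X)$ to $\cG^+(A_1,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The relations involving $f_0$ or $f_\nu$ say exactly that $z_i=\epsilon_iz_i\epsilon_i'$.
They imply that $f_1$ and $f_{\nu-1}$ are idempotent.
So $A_2$ is the quotient of the tensor algebra over $A_1$ of the bimodule $\bigoplus_{t,i}A_1\epsilon_i\otimes_k\epsilon_i'A_1$ by the remaining relators $r_{ij}=f_if_j-f_{i\circ j}$.
These satisfy $r_{ij}=\epsilon_ir_{ij}\epsilon_j'$ and have the nonzero leading terms $z_iz_j=\epsilon_i\otimes\epsilon_i'\epsilon_j\otimes\epsilon_j'$.

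Choose bases of the spaces $A_1\epsilon_i$, $\epsilon_i'A_1\epsilon_j$, and $\epsilon_j'A_1$, including $\epsilon_i'\epsilon_j$ for each relator.
The relators become degree-lowering reductions of basis tensors.
Reductions involving disjoint pairs of letters commute, and the only overlaps are $z_iz_jz_l$.
Up to multiples of relators of degree two, the two reductions of an overlap differ by
\[
    r_{ij}f_l-f_ir_{jl}=f_if_{j\circ l}-f_{i\circ j}f_l.
\]
If $|i-l|\leq1$, this is a difference of relators, because $\circ$ is associative on any two consecutive indices.
If $|i-l|=2$, it is either $f_if_l-f_if_l=0$ or $f_if_j-f_jf_l=r_{ij}-r_{jl}$.
Thus all ambiguities resolve.
By the diamond lemma~\cite{Berg2}, the irreducible tensors form a basis.
In other words, for the filtration by the number of letters $z_i$, the degree-zero part is $A_1$, and
\[
    \operatorname{gr}_rA_2=\bigoplus
    A_1\epsilon_{i_1}\otimes
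    \frac{\epsilon_{i_1}'A_1\epsilon_{i_2}}{V(i_1,i_2)}\otimes\cdots\otimes
    \frac{\epsilon_{i_{r-1}}'A_1\epsilon_{i_r}}{V(i_{r-1},i_r)}\otimes
    \epsilon_{i_r}'A_1,
\]
the sum being over all sequences of $r\geq1$ new labels.
This proves~(a).

(b) The difference $f_{i+1}-f_i$ lies in $f_iA_2(1-f_i)$ for even $i$, and in $(1-f_i)A_2f_i$ for odd $i$.
So one of the units $1\pm(f_{i+1}-f_i)$ conjugates $f_i$ to $f_{i+1}$.
If $f_i$ is conjugate to $e$ under $E(A_2)$, then this unit belongs to $E(A_2)$.
By induction, $tet^{-1}$ is conjugate to $e$ under $E(A_2)$, that is, $t\in\widehat E(A_2)$.

(c) Send each row or column with coefficient in $A_1$ to itself.
For positive degree, write $\operatorname{gr}_rA_2=\bigoplus_{t,i}A_1\epsilon_i\otimes T_{t,i}$.
Define $\lambda$ by applying all linear functionals on $T_{t,i}$ to the leading term, with label $(t,i)$, and define $\rho$ symmetrically.
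By the formula for $\operatorname{gr}A_2$, the criterion~\eqref{eq:cancel} holds, as do the remarks following it.
This gives the assertion about units.
It also gives (L1), because all the spaces $V$ of $\cG(A_2,X)$ lie in $A_1$.
Condition (L2) and the first part of (L3) are clear, and~\eqref{eq:exact} follows as before.

Finally, let $m$ be homogeneous of positive degree.
A row $(b,l')$ with an old label is orthogonal to $\lambda(m)$ exactly when $bm=0$.
For $l'=(t,i)$, the condition is $z_ibm=0$ and $(1-\epsilon_i')bm=0$.
Hence~\eqref{eq:exact} gives the second part of (L3).
\end{proof}

\section{The Inductive Step}\label{sec:step}

\begin{prop}\label{prop:step}
Let $(A,H,X)$ be admissible with core $(K,Y)$, and suppose that
\[
    \bigl(K,W(X,Y)\bigr)\prec(G,X').
\]
Then there exist an algebra $A'\supseteq A$ and an embedding $G\leq A'^\times$ extending $K\leq A^\times$ such that $(A',G,X')$ is admissible and its core $(K',Y')$ satisfies
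\[
    \bigl(G,W(Y,X')\bigr)\prec(K',Y').
\]
Here $W(Y,X')$ may be formed with any prescribed generating family $\cT$ of $G$.
\end{prop}

\begin{proof}
Put $W=W(X,Y)$ and $W'=W(Y,X')$.
The group $K\supseteq E(A)$ spans $A$.
By Lemma~\ref{lem:W}(a), Section~\ref{sec:extension} applies and gives an algebra $A_1$.
Let $A'=A_2$ be the algebra of Subsection~\ref{subsec:chains}, with $\nu_t=2\delta_t+21$, where $\delta_t$ is the length of $\gamma_t$ in $W'$.
By Proposition~\ref{prop:extension} and Lemma~\ref{lem:chains}, $A'$ is locally free over $X'$, and $G\leq\widehat E(A')$.

We use the chain of morphisms
\[
    \cG(A',X')\xrightarrow{\ \pi_2\ }\cG^+(A_1,X')\xrightarrow{\ \tau\ }\cG(A_1,X')\xrightarrow{\ \pi_1\ }\cG(A,W).
\]
The maps $\pi_1,\pi_2$ are given by Lemmas~\ref{lem:leading}, \ref{lem:leadingA1}, and~\ref{lem:chains}, and $\tau$ is defined in Step~2.
Let $\tilde\eta$, $\widetilde Y$, and $\sigma$ be as in Lemma~\ref{lem:W}.

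\smallskip\noindent
\emph{Step 1: the graph $\cG(A_1,X')$.}
By Lemma~\ref{lem:leading}(a), $\tilde\eta$ is constant on each clique $\pi_1(p)$.
Call its value the \emph{level} of $p$.
The level is constant along paths without gates.
By (G1), the vertices $(g,1)$ and $(g,\Omega)$ with $g\in G$ have level $1$.
So does $(g,0)$ for $g\in G\setminus K$, by Lemma~\ref{lem:leading}(b).
A clique with nonconstant height is a gate.
Thus Lemma~\ref{lem:leading}(b),(c) gives, for a unit $b\in A_1\setminus A$,
\begin{equation}\label{eq:level}
    p\ \text{and}\ (b^{-1},0)\ \text{have different levels}
    \quad\Longrightarrow\quad\pi_1(bp)=\pi_1(b).
\end{equation}

Let $\cE=\{p\mid\pi_1(p)\subseteq\widetilde Y\}$.
This set is $K$-invariant and contains $(1,0)$.
By Lemmas~\ref{lem:W}(b) and~\ref{lem:leading}(a), the only edges leaving it are the gates at $K$.
By~\eqref{eq:level},
\begin{equation}\label{eq:translate}
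    \pi_1(gp)=\pi_1(g)\qquad(p\in\cE,\ g\in G\setminus K).
\end{equation}
So all vertices of $g\cE$ have level $1$ for such $g$, and the sets $g\cE$, for $gK\in G/K$, are pairwise disjoint.
Their union $G\cE$ contains no vertex $(g,1)$ with $g\in G$, since $\cE$ contains none.
Hence no edge joins two of these sets, and the edges leaving $G\cE$ are the gates at $G$.
We obtain a $G$-equivariant morphism
\[
    \Pi_1\colon G\cE\longrightarrow G\times_KY\subseteq W',\qquad
    \Pi_1(gp)=g\,\sigma\pi_1(p)\quad(p\in\cE).
\]

\smallskip\noindent
\emph{Step 2: the graph $\cG^+(A_1,X')$.}
For $t\in\cT$, consider the path
\[
    (1,0),\ (1,1),\ (1,x),\ \ldots,\ (1,tx),\ (t,x),\ (t,1),\ (t,0)
\]
in $\cG(A_1,X')$, where the middle labels follow a geodesic of $X'$.
Let $F$ be the flag whose row and column are both $(1,0)$.
Choose a gallery $F_j=((b_j,l_j'),(a_j,l_j))$, for $0<j<\nu_t$, along this path, with all $a_j,b_j\in G$, whose first ten flags equal $F$ and whose last ten equal $tF$.
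Let $\tau$ be the identity on old labels, and put
\[
    \bigl(a,(t,j)\bigr)\mapsto(aa_j,l_j)\quad\text{for columns},\qquad
    \bigl(b,(t,j)\bigr)\mapsto(b_jb,l_j')\quad\text{for rows}.
\]
The element $\epsilon_i'\epsilon_j$ equals $1$ except at the two ends of the chain, where it lies in $k+ke$ or $t(k+ke)t^{-1}$.
So $\tau$ preserves orthogonality, and it is an $A_1^\times$-equivariant morphism.

Put
\[
    T=\{(g,(t,j))\mid g\in G,\ t\in\cT,\ 5\leq j\leq\nu_t-5\},
    \qquad\cE^+=T\cup\tau^{-1}(G\cE).
\]
The neighbors of $(g,(t,j))\in T$ have the form $(g,(t,j'))$ with $|j-j'|\leq2$.
Those outside $T$ are sent by $\tau$ to $(g,0)$ or $(gt,0)$, so they lie in $\cE^+$.
For $g\in G$, the only preimage of $(g,1)$ outside $T$ is $(g,1)$ itself, and all its neighbors have old labels.
Consequently, $(1,1)\notin\cE^+$, and the edges leaving $\cE^+$ are the gates at $G$.

Define $\Pi^+\colon\cE^+\to W'$ to be $\Pi_1\tau$ outside $T$.
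Let it send $(g,(t,j))\in T$ to the vertex of $g\gamma_t$ in position
\[
    \min\bigl\{\delta_t,\max\{0,\lfloor(j-10)/2\rfloor\}\bigr\}.
\]
The description of the neighbors shows that $\Pi^+$ is a $G$-equivariant morphism.

\smallskip\noindent
\emph{Step 3: admissibility.}
Let $\cE'=\{p\mid\pi_2(p)\subseteq\cE^+\}$.
By Lemma~\ref{lem:leading}(a), this set contains $(1,0)$ but not $(1,1)$, and the edges leaving it are the gates at $G$.
Hence $(A',G,X')$ is admissible.
Let $(K',Y')$ be its core.
Since $G\leq K'$, the connected graph $Y'$ contains no vertex $(g,1)$ with $g\in G$.
Thus $Y'\subseteq\cE'$, and
\[
    \Pi=\Pi^+\pi_2\colon Y'\longrightarrow W'
\]
is a $G$-equivariant morphism preserving the base vertex.
It remains to verify~\eqref{eq:treelike} for $\Pi$.

\smallskip\noindent
\emph{Step 4: units of $A_1$.}
Put $K^+=K'\cap A_1$.
Every $a\in K^+$ satisfies $(a,0)\in G\cE$.
We first show that $K^+\cap A=K$.
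For $a\in K^+\cap A$, we have $\pi_1(a,0)=(a,0)$.
By~\eqref{eq:translate} and Lemma~\ref{lem:leading}(b), this forces $(a,0)\in\cE$.
So $(a,0)\in\widetilde Y$, and applying $\sigma$ gives $(a,0)\in Y$.
The same holds for $a^{-1}$, so $a\in K$ by Lemma~\ref{lem:core}.

Now let $a\in K^+\setminus G$ and $p\in\cE^+$.
We claim that
\begin{equation}\label{eq:claim}
    \Pi^+(ap)=\Pi^+(a,0)
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
    \item $p\in T$, or $p=(g,0)$ with $g\in G$;
    \item $\Pi^+(p)\cup\Pi^+(a^{-1},0)$ is not a clique.
\end{enumerate}
Multiplying $a$ on the left by an element of $G$, we may assume that $(a,0)\in\cE$.
Choose $g_0\in G$ with $(a^{-1},0)\in g_0\cE$, and put
\[
    b=ag_0,\qquad q=g_0^{-1}\tau(p).
\]
Then $b\notin A$, $(b^{-1},0)\in\cE$, and $\tau(ap)=bq$.

We show that $\pi_1(bq)=\pi_1(b)$.
If $q$ has level $1$, this is~\eqref{eq:level}.
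In case~(i), the coefficient of $q$ lies in $G$, so the only other possibility is $q=(\kappa,0)$ with $\kappa\in K$.
Lemma~\ref{lem:leading}(b) then applies.
In case~(ii), we may assume that $p\notin T$, so the only other possibility is $q\in\cE$.
Then $\pi_1(q)\cup\pi_1(b^{-1})$ is not a clique, since its image under $\sigma$ is not.
Lemma~\ref{lem:leading}(c) then applies.

Taking $p=(1,0)$, we find that $\pi_1(b)=\pi_1(a,0)\subseteq\widetilde Y$.
In both cases, therefore, $\tau(ap)\in\cE$ and $\Pi_1\tau(ap)=\Pi^+(a,0)$.
This is~\eqref{eq:claim}, provided that $ap\notin T$.
In case~(i), the coefficient of $ap$ is not in $G$, so the claim is proved in that case.
In case~(ii), if $ap$ belonged to $T$, then case~(i) for $a^{-1}$ would give $\Pi^+(p)=\Pi^+(a^{-1},0)$, contrary to~(ii).

\smallskip\noindent
\emph{Step 5: conclusion.}
Let $a\in K'\setminus G$ and $p\in Y'$.
Assume that $p=(g,0)$ with $g\in G$, or that $d(\Pi(p),\Pi(a^{-1},0))>2$.

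If $a\notin A_1$, then $\pi_2(ap)=\pi_2(a)$ by Lemma~\ref{lem:leading}(b) or~(c), respectively.
If $a\in K^+$, then $\pi_2(ap)=a\pi_2(p)$.
Since $\Pi(p)$ is a clique, every vertex of $\pi_2(p)$ satisfies~(i) or~(ii), and~\eqref{eq:claim} applies to it.
In either case, $\Pi(ap)=\Pi(a,0)$, as required.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Starting the induction}

Let $k,k',R_0,S_0,n,m$ be as in Theorem~A.
Put $N=2nm$, and identify both $k^\times$ and $k'^\times$ with $Z$.
The notions of a $K$-graph and of a tree-like extension involve only $Z$, so we may apply Proposition~\ref{prop:step} over the two fields alternately.
Algebras $B_i$ with even index will be $k$-algebras, and those with odd index will be $k'$-algebras.

Put $B_0=M_N(R_0)$ and $B_{-1}=M_N(S_0)$.
The triples $(B_i,Z,\{x\})$, for $i=-1,0$, are admissible: local freeness is trivial, and after the gate at $1$ is deleted, the component of $(1,1)$ consists of $(1,1)$ and $(1,x)$.
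Let $(G_i,X_i)$ be their cores, and put
\[
    W_i=W(\{x\},X_i),\qquad \Gamma=G_{-1}*_ZG_0.
\]

Let $P$ be a $G_{-1}$-graph and $Q$ a $G_0$-graph, both with base stabilizer $Z$.
Let $P\vee Q$ be the $\Gamma$-graph obtained from $\Gamma\times_{G_{-1}}P$ and $\Gamma\times_{G_0}Q$ by identifying their vertices $gx$, for each $g\in\Gamma$.
It consists of copies of $P$ and $Q$ glued at single vertices along the Bass--Serre tree of $\Gamma$.
The nearest-point retraction $\pi$ onto $P$ collapses every other copy of $P$ to a vertex.
Moreover, for $a\notin G_{-1}$, it satisfies $\pi(ap)=\pi(ax)$ as soon as $\pi(p)\neq\pi(a^{-1}x)$.
In particular, $(G_{-1},P)\prec(\Gamma,P\vee Q)$.
The same statements hold for $Q$.

Apply Proposition~\ref{prop:step} to $(B_{-1},Z,\{x\})$ and the $\Gamma$-graph $X^\circ=W_{-1}\vee X_0$, with $\cT=G_{-1}\sqcup G_0$.
We obtain an admissible triple $(B_1,\Gamma,X^\circ)$ whose core satisfies
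\[
    \bigl(\Gamma,W(X_{-1},X^\circ)\bigr)\prec(G_1,X_1).
\]
For this choice of $\cT$, the graph on the left has the form $P\vee W_0$.
Composing with the retraction onto $W_0$ gives $(G_0,W_0)\prec(G_1,X_1)$.
Indeed, for $a\notin\Gamma$ condition~\eqref{eq:treelike} is inherited, and for $a\in\Gamma\setminus G_0$ it follows by applying the property of the retraction to each vertex of the image clique.

Next, apply Proposition~\ref{prop:step} to $(B_0,Z,\{x\})$ and $(G_1,X_1)$.
This gives an admissible triple $(B_2,G_1,X_1)$ whose core satisfies $(G_1,W(X_0,X_1))\prec(G_2,X_2)$.
The inclusion $X_0\subseteq X^\circ$ induces a $G_1$-equivariant morphism $W(X_0,X_1)\to W(X^\circ,X_1)$.
So the proposition applies to $(B_1,\Gamma,X^\circ)$ and $(G_2,X_2)$.
It gives an admissible triple $(B_3,G_2,X_2)$ with core $(G_3,X_3)$, and $(G_2,W(X_1,X_2))\prec(G_3,X_3)$.

From now on, the conclusion of each application is the hypothesis of the next.
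For every $i\geq2$, we obtain an admissible triple $(B_i,G_{i-1},X_{i-1})$ with core $(G_i,X_i)$, such that
\[
    B_{i-2}\subseteq B_i,\qquad
    \bigl(G_i,W(X_{i-1},X_i)\bigr)\prec(G_{i+1},X_{i+1}).
\]
All inclusions of groups and algebras are compatible.

\subsection{Proof of Theorem A}

Put
\[
    G_\infty=\bigcup_iG_i,\qquad
    B=\bigcup_iB_{2i}=M_N(R_1),\qquad
    B'=\bigcup_iB_{2i+1}=M_N(S_1).
\]
Then $G_\infty$ embeds in both $B^\times$ and $B'^\times$.
For $i\geq2$, we have $G_{i-1}\leq\widehat E(B_i)\leq G_i$.
Hence the two embeddings identify
\[
    \widehat E(B)=G_\infty=\widehat E(B').
\]
By~\eqref{eq:abelian} and the perfectness of elementary groups,
\[
    E_N(R_1)=[G_\infty,G_\infty]=E_N(S_1).
\]
Put $R=M_{2m}(R_1)\supseteq R_0$ and $S=M_{2n}(S_1)\supseteq S_0$.
Then $E_n(R)=E_N(R_1)$ and $E_m(S)=E_N(S_1)$, which gives the isomorphism $\varphi$.
Each step of the construction preserves countability of the groups and algebras.

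For $g\in\SL_N(k)$, the sequence
\[
    (1,0),\ (e,0),\ (e_{11},0),\ (ge_{11},0),\ (ge,0),\ (g,0)
\]
is a path in $X_0$, since $e_{11}$ and $ge_{11}$ have a common nonzero left annihilator in $M_N(k)$.
Thus $\SL_N(k)\subseteq\Sigma(x,x)$ for the $\Gamma$-graph $X^\circ$.
As $B_1$ is locally free over $X^\circ$, condition (F1) gives the asserted linear independence.
In particular,
\begin{equation}\label{eq:nonstandard}
    \bigl(\varphi(t_{12}(1))-1\bigr)\bigl(\varphi(t_{13}(1))-1\bigr)\neq0.
\end{equation}
For a standard map this product is zero, because $e_{12}e_{13}=e_{13}e_{12}=0$.
\qed

\subsection{Proof of Theorem B}

Apply Theorem~A with $k'=k$, $R_0=S_0=k$, and $m=n$.
The formula
\[
    \Theta(g,h)=\bigl(\varphi^{-1}(h),\varphi(g)\bigr)
\]
defines an automorphism of $E_n(R\times S)=E_n(R)\times E_n(S)$.
It satisfies~\eqref{eq:nonstandard}, so it is not standard.
If $n\geq4$ or $\operatorname{char}k\neq2$, the theorems of~\cite{Gol,GM1,Zel} quoted in Section~\ref{sec:intro} show that it does not extend to $\GL_n(R\times S)$.
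This proves~(1).

For~(2), let $D$ be the algebra given by~(1) in degree $2n$, and equip $D\times D^{\mathrm{op}}$ with the exchange involution.
Projection to the first factor identifies
\[
    U_{2n}(D\times D^{\mathrm{op}})=\GL_{2n}(D),\qquad
    EU_{2n}(D\times D^{\mathrm{op}})=E_{2n}(D).
\]
Since $2n\geq4$, the automorphism $\Theta$ does not extend to the full group.
The unitary matrices $g,h$ corresponding to $t_{12}(1),t_{13}(1)$ satisfy $(g-1)(h-1)=0$.
Every ring automorphism preserves this relation, whereas $\Theta$ does not.
\qed

\medskip

The rings in Theorem~A arise as infinite ascending unions, and the hypothesis $k^\times\cong k'^\times$ is used to let the two representations share their scalars.
We do not know whether the rings can be chosen finitely generated, or of two different positive characteristics.

\end{document}
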